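# No definition of the gluon density justifies the $k_T$-factorization formula for two dense hadrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k_T$-factorization formula for inclusive gluon production is known to hold when one of the colliding hadrons is dilute, but it is often applied when neither is. We test it in the classical Yang–Mills limit of small-$x$ QCD, at the first order in which both hadrons interact twice. We obtain the real-emission kernel at this order in closed form. Its ratio to the factorized kernel is $11/16$ plus a sum of four squares. From this we prove that the formula fails for every definition of the gluon density, and that no finite set of transverse-momentum-dependent densities, with arbitrary hard factors, can replace it. A leading-power analysis gives the size of the violation at large $p_T$ in the McLerran–Venugopalan model. It exceeds the whole factorized term of the same order by a power of $p_T^2$.

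## I. Introduction

Avsar and Collins [1] traced the citations usually given for the $k_T$-factorization formula [2] and found no derivation at the end of them. They supplied one at lowest order, which fixes the normalization, and explained why it does not extend to full QCD. Their work leaves three questions (the wording and labels are ours):

- **(Q1)** How should the gluon densities be defined beyond lowest order?
- **(Q2)** For which collisions is the formula then true?
- **(Q3)** Where it is false, how large is the error?

The answers are known when one hadron is dilute. We treat the first order at which neither is dilute. We work in the classical limit [3,4], which gives the leading term in $\alpha_s$ for large nuclei at fixed saturation scales. A formula that holds for nuclei in QCD must hold in this limit. Our results are the following.

- **(R1)** When each hadron interacts twice, the real-emission kernel is an explicit rational function, Eq. (4). In suitable momentum windows it gives the complete cross section at this order.
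- **(R2)** No choice of gluon density makes the formula true at this order. No finite sum of convolutions of transverse-momentum-dependent (TMD) densities is true either, whatever the gauge links and hard factors.
- **(R3)** In the McLerran–Venugopalan (MV) model the term of this order falls as $p_T^{-6}$, up to a logarithm, with the coefficient in Eq. (6). The formula predicts $p_T^{-8}$.

Ref. [1] asks that the logical status of a result be stated. Results (R1) and (R2) are exact at the stated order in the sources. Result (R3) holds at leading power and leading logarithm. It uses the standard kinetic approximation, and we do not claim a rigorous bound on its error. Results (R1) and (R2) do not depend on it.

## II. An examination of the formula: Where does $k_T$-factorization stop being valid?

Let $n(p)$ be the number of gluons produced per unit rapidity, transverse momentum and transverse area. With the normalization of Ref. [1], and densities per unit area, the formula is

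$$
n(p)=\frac{2\pi^2\alpha_s}{C_F|p|^2}\int d^2k\,f_A(k)\,f_B(p-k).\tag{1}
$$

The relevant earlier work is as follows.

- If one hadron is dilute, Eq. (1) holds to all orders in the field of the other, with $f$ the adjoint dipole density [5]. See Ref. [6] for a recent derivation.
- For two dense hadrons, Blaizot and Mehtar-Tani [7] found a non-factorized spectrum in an approximation that linearizes the final-state evolution. Blaizot, Lappi and Mehtar-Tani [8] found numerically that Eq. (1), with the dipole density, departs from the full solution below the saturation scale.
- The amplitude with two projectile sources was studied by Balitsky [9], by Chirilli, Kovchegov and Wertepny [10], and by McLerran and Skokov [11]. Ref. [10] describes the validity of Eq. (1) beyond the dilute case as analytically unsettled. Li and Skokov [12] completed the first projectile correction as a set of multiple integrals, which they evaluated numerically with an approximate target average. Our amplitude (A9) is a compact form of the one in these papers, and we follow the method of Ref. [11].
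- For dijet production one density is not enough, but a finite set of TMD densities restores factorization in suitable kinematics [13]. Result (R2) excludes the analogous repair here.
- The momentum broadening of a test parton in the produced field has been calculated in Ref. [14]. For (R3) we also need its correlation with the production process.

We describe hadron $A$ by longitudinally ordered, independent Gaussian layers of colour field, with spectra $G^A_1(q),G^A_2(q),\dots$, and similarly hadron $B$. Consider the part of $n(p)$ proportional to $G^A_1G^A_2G^B_1G^B_2$. Its *real* term is the one in which every layer appears once in the amplitude and once in its conjugate. The remaining terms are *virtual*.

We write transverse vectors as complex numbers, $q=q_x+iq_y$, and use $\int_q=\int d^2q/(2\pi)^2$ and $N=N_c$. Let $Q=q_1+q_2$ and $K=k_1+k_2$. The real term is

$$
n_{\rm real}(p)=\frac{N^3(N^2-1)}{4\pi^3g^2|p|^2}\int_{q_1,q_2,k_1,k_2}(2\pi)^2\delta^{(2)}(p-Q-K)\,|Q|^2|K|^2\,G^A_1(q_1)G^A_2(q_2)G^B_1(k_1)G^B_2(k_2)\,R .\tag{2}
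$$

Equation (1) requires $R=1$. With $i'=3-i$ and $j'=3-j$, define

$$
\xi_{ij}=\frac{\bar q_i\,k_j}{\bar Q\,K}\Big(1+\frac{\bar q_{i'}}{\bar q_i+\bar k_{j'}}\Big)\Big(1+\frac{k_{j'}}{q_{i'}+k_j}\Big).\tag{3}
$$

The exact result, for every $N$, is

$$
\boxed{R=\frac{11}{16}+\frac12\Big(\big|\xi_{12}-\tfrac12\big|^2+\big|\xi_{21}-\tfrac12\big|^2+\big|\xi_{11}-\tfrac14\big|^2+\big|\xi_{22}-\tfrac34\big|^2\Big).}\tag{4}
$$

Thus $R\ge 11/16$. It is unbounded near $q_i+k_j=0$, where the real term must be combined with the virtual ones.

As an example, take isotropic spectra supported on the disc $|q|\le\Lambda$. For $3\Lambda<|p|<4\Lambda$ the virtual terms vanish by momentum conservation. As $|p|\to4\Lambda$ all four momenta tend to $p/4$, so that $\xi_{ij}\to9/16$. The ratio of the exact to the factorized term then tends to $97/128$.

One might hope to absorb the difference into new densities. Appendix A shows that this is impossible for Eq. (1), and also for any formula

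$$
n(p)=\sum_{r,s=1}^{J}\int d^2k\;H_{rs}(k,p-k)\,f^r_A(k)\,f^s_B(p-k)\tag{5}
$$

with finite $J$. Here the $H_{rs}$ are arbitrary hard factors and the $f^r$ are arbitrary TMD densities. The appendix also shows that Eq. (1) fails at every order with two layers of $A$ and $\ell\ge2$ layers of $B$.

In the MV model each hadron has many thin layers, with total spectrum $NG(q)=2\pi Q_s^2/(|q|^2+m^2)^2$. Let $n_{ij}$ be the term of order $Q_{sA}^{2i}Q_{sB}^{2j}$, including virtual contributions. For $|p|\gg m$, Appendix B gives

$$
n_{22}(p)\simeq-\frac{Q_{sA}^2Q_{sB}^2}{2m^2|p|^2}\;n_{11}(p),\qquad n_{11}\propto\frac{\ln(|p|/m)}{|p|^4}.\tag{6}
$$

Equation (1) gives only $n_{22}=O(|p|^{-8}\ln^3|p|)$. Equation (6) also differs from the form anticipated in Ref. [10], where the infrared scale enters the expansion coefficients only through logarithms.

## III. Summary

In the classical limit, the $k_T$-factorization formula holds when at least one hadron interacts only once. It fails as soon as both interact twice. The failure cannot be removed by a better definition of the gluon density, or by using several densities. In the MV model it appears in the first power correction at large $p_T$.

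We have not computed the virtual terms at general momenta, included small-$x$ evolution, or summed the powers of $Q_s^2/m^2$. None of these is needed for (R1) or (R2).

## Appendix A: Derivation of the kernel and of the failure of factorization

### 1. Definition of process and gauge

We absorb $g$ into the fields and use a real colour basis with $[t_a,t_b]=f_{abc}t_c$ and $D=\partial+[A,\cdot\,]$. A hat denotes the adjoint action, $\hat a=[a,\cdot\,]$.

The hadrons have Wilson lines $U=e^{a_1}e^{a_2}\cdots$ and $V=e^{b_1}e^{b_2}\cdots$. Their layers are independent Gaussian fields with

$$\langle a_i^c(q)\,a_i^d(q')\rangle=\delta^{cd}(2\pi)^2\delta^{(2)}(q+q')\,G^A_i(q),$$

and likewise for the $b_j$. Put $\alpha_i=U^{-1}\partial_iU$ and $\beta_i=V^{-1}\partial_iV$.

In the gauge $A_\tau=0$, with $\phi=A_\eta/\tau$, the boost-invariant field equations are

$$
(\partial_\tau^2+\tau^{-1}\partial_\tau)A_i=D_jF_{ji}-[\phi,D_i\phi],\qquad
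(\partial_\tau^2+\tau^{-1}\partial_\tau-\tau^{-2})\phi=D_jD_j\phi .\tag{A1}
$$

The initial conditions [4] are $A_i=\alpha_i+\beta_i$ and $\phi\simeq\tau\mathcal E/2$, with $\mathcal E=-[\alpha_i,\beta_i]$. The sign of $\phi$ is immaterial. The initial magnetic field is $\mathcal B=F_{xy}=\epsilon_{ij}[\alpha_i,\beta_j]$. With $\bar\alpha=\alpha_x-i\alpha_y$ and $\beta=\beta_x+i\beta_y$,

$$\mathcal F\equiv\mathcal E-i\mathcal B=-[\bar\alpha,\beta].$$

### 2. Cross section

In transverse Coulomb gauge, a free wave of momentum $P$ has

$$A_i=e_i\,u\,J_0(|P|\tau),\qquad \phi=w\,J_1(|P|\tau),$$

where $e$ is the direction of $P$ rotated by $+90^\circ$. For such a wave $\mathcal F=|P|(u+w)$.

Suppose a mode of Bessel index $\nu$ and momentum $p$ has a source $S$. By the retarded Green function, its positive-frequency amplitude at late times is its initial coefficient plus

$$
\langle S\rangle_\nu\equiv\frac{i\pi}{2}\int_0^\infty\tau\,d\tau\,H^{(1)}_\nu(|p|\tau)\,S(\tau).
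$$

Define $M_\pm=|p|(u_{\rm out}\pm w_{\rm out})$ from these late-time amplitudes. Dividing the free-field energy of each mode by $|p|$ gives

$$
\frac{dN}{dy\,d^2p}=\frac{1}{8\pi^3g^2|p|^2}\sum_{\pm,\,c}|M^c_\pm(p)|^2 .\tag{A2}
$$

The reflection $y\to-y$ takes $M_+$ to $-M_-$, so it is enough to calculate $M\equiv M_+$.

### 3. Gluon density

A gauge transformation by $V$ turns the initial potential into $V\alpha_iV^{-1}$. It turns $\mathcal F$ into $(\partial\,{\rm Ad}V)\bar\alpha$, where $\partial=\partial_x+i\partial_y$.

Let $\tilde V(k)$ be the Fourier transform of ${\rm Ad}\,V$, and work to first order in a layer $a$. For the component $Y=\tilde V(k)a(q)$, with $P=q+k$, the potential is $iq_iY$. A further transformation $e^\omega$ removes its longitudinal part. We find

$$
\omega=\frac{q\cdot P}{|P|^2}\,Y,\qquad u=i\,\frac{P\times q}{|P|}\,Y,\qquad M=-\bar q\,k\,Y .\tag{A3}
$$

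Inserting $M$ in (A2) gives Eq. (1) with the dipole density

$$
f_B(k)=\frac{|k|^2}{4\pi^3g^2N}\;\frac{{\rm tr}\,\langle\tilde V(k)\tilde V(k)^\dagger\rangle}{\text{area}}\tag{A4}
$$

and with its dilute limit $f_A=(N^2-1)|q|^2G^A/(4\pi^3g^2)$. This is the known dilute–dense result [5].

The real two-layer term of (A4) has the colour factor $N^2(N^2-1)$, compared with $N(N^2-1)$ for one layer. So Eq. (1) with this density gives Eq. (2) with $R=1$.

### 4. Final-state interaction

At order $a_1a_2$, two first-order waves merge. Let them have momenta $P,P'$ and coefficients $(u,w)$, $(u',w')$. Put $p=P+P'$, $r=|P|$ and $r'=|P'|$. Let $\theta\in(-\pi,\pi)$ be the angle from $P$ to $P'$, and let $s={\rm sgn}\,\theta$.

The quadratic sources in (A1) are $2[A_j,\partial_jA_i]-[A_j,\partial_iA_j]-[\phi,\partial_i\phi]$ and $2[A_j,\partial_j\phi]$. Only the transverse part of the first is needed, since a second-order gauge transformation changes only the longitudinal field at this order. Writing $J_\nu=J_\nu(r\tau)$ and $\check J_\nu=J_\nu(r'\tau)$, we have

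$$
\begin{aligned}
S_u&=\frac{2i\sin\theta}{|p|}\Big\{(r^2+r'^2+rr'\cos\theta)[u,u']J_0\check J_0-rr'[w,w']J_1\check J_1\Big\},\\
S_w&=2i\sin\theta\,\Big\{r'[u,w']J_0\check J_1+r[w,u']J_1\check J_0\Big\}.
\end{aligned}\tag{A5}
$$

The time integrals, which also appear in Ref. [11], are

$$
\langle J_0\check J_0\rangle_0=\frac{i}{2rr'|\sin\theta|},\qquad
\langle J_1\check J_1\rangle_0=\frac{-i\,e^{-i|\theta|}}{2rr'|\sin\theta|},\qquad
\langle J_0\check J_1\rangle_1=\frac{i\,(r'+re^{-i|\theta|})}{2|p|\,rr'|\sin\theta|}.\tag{A6}
$$

To derive them, put $\rho^2=r^2+r'^2-2rr'\cos\chi$. Graf's addition theorem writes the three products as averages over $\chi$ of $J_0(\rho\tau)$, $\cos\chi\,J_0(\rho\tau)$ and $(r'-r\cos\chi)J_1(\rho\tau)/\rho$. Next,

$$\langle J_\nu(\rho\tau)\rangle_\nu=\frac{(\rho/|p|)^\nu}{\rho^2-|p|^2-i0},\qquad \rho^2-|p|^2=-2rr'(\cos\chi+\cos\theta).$$

Finally, the average of $1/(\cos\chi+\cos\theta+i0)$ is $-i/|\sin\theta|$. The factors $\sin\theta$ in (A5) cancel the collinear singularities of (A6).

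The initial transverse potential must also be expressed through the field strength. The commutator in $F_{xy}$ gives $|p|u_0=-i\mathcal B+i\sin\theta\,[u,u']$. Adding this to the time integrals gives

$$
\begin{aligned}
|p|u_{\rm out}&=-i\mathcal B-s\Big\{\Big(\frac r{r'}+\frac{r'}r+e^{-i|\theta|}\Big)[u,u']+e^{-i|\theta|}[w,w']\Big\},\\
|p|w_{\rm out}&=\mathcal E-s\Big\{\Big(\frac{r'}r+e^{-i|\theta|}\Big)[u,w']+\Big(\frac r{r'}+e^{-i|\theta|}\Big)[w,u']\Big\}.
\end{aligned}\tag{A7}
$$

Here $\mathcal E$ and $\mathcal B$ are the second-order initial fields in Coulomb gauge.

### 5. The amplitude

Let $Y=\tilde V(k)a_1(q_1)$ and $Y'=\tilde V(k')a_2(q_2)$, with $P=q_1+k$, $P'=q_2+k'$ and $K=k+k'$. The first-order amplitudes are $M_1=-\bar q_1kY$ and $M_2=-\bar q_2k'Y'$.

The $a_1a_2$ term of $\bar\alpha$ is $i\bar q_1[a_1,a_2]$. Since ${\rm Ad}\,V$ preserves commutators, the Coulomb-gauge field strength at this order is

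$$\mathcal F=-\bar q_1K[Y,Y']+[\omega,M_2]+[\omega',M_1].$$

The sum of the two lines of (A7) is therefore

$$
M=-\bar q_1K[Y,Y']+\Big[\omega-\frac{su}{r},M_2\Big]+\Big[\omega'+\frac{su'}{r'},M_1\Big]-\frac{s\,e^{-i|\theta|}}{rr'}[M_1,M_2].\tag{A8}
$$

For $s=+1$, Eq. (A3) gives

$$\omega-\frac ur=\frac{\bar q_1}{\bar P}\,Y,\qquad \omega'+\frac{u'}{r'}=\frac{q_2}{P'}\,Y',\qquad \frac{e^{-i|\theta|}}{rr'}=\frac1{\bar PP'}.$$

For $s=-1$ these three coefficients are complex conjugated. Collecting terms, we obtain $M=\int\mathcal V\,[Y,Y']$, integrated over momenta with $P+P'=p$, where

$$
\mathcal V=\begin{cases}
-\bar q_1k'\Big(1+\dfrac{\bar q_2}{\bar P}\Big)\Big(1+\dfrac{k}{P'}\Big),&P\times P'>0,\\[3mm]
-\bar QK+\bar q_2k\Big(1+\dfrac{\bar q_1}{\bar P'}\Big)\Big(1+\dfrac{k'}{P}\Big),&P\times P'<0.
\end{cases}\tag{A9}
$$

This holds to all orders in $V$. On both branches, $\mathcal V=-\bar QK$ at $k=0$ and $\mathcal V=0$ at $k'=0$. By reflection, $-M_-$ is given by the other branch, with $\mathcal V$ complex conjugated.

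### 6. Colour sum

Now take the term linear in $b_1$ and in $b_2$, using ${\rm Ad}\,V=(1+\hat b_1)(1+\hat b_2)+\cdots$. The assignments $(k,k')=(0,K)$, $(k_1,k_2)$ and $(k_2,k_1)$ give

$$
M=-\bar QK\,(c_0+x\,c_1+y\,c_2),
$$

$$
c_0=\hat a_1\hat b_1\hat b_2\,a_2,\qquad c_1=(\hat b_1\hat a_1-\hat a_1\hat b_1)\hat b_2\,a_2,\qquad c_2=(\hat b_2\hat a_1-\hat a_1\hat b_2)\hat b_1\,a_2 .
$$

According to the branch of (A9), $x$ is $\xi_{12}$ or $1-\xi_{21}$, and $y$ is $\xi_{11}$ or $1-\xi_{22}$.

Sum over all colours, in units of $N^3(N^2-1)$. Two orderings of three adjoint generators have overlap $1,\frac12,\frac14,0$ when they differ by $0,1,2,3$ inversions. The first three values follow from $T^aT^a=N$ and $T^aT^bT^a=\frac N2T^b$. For the last, call it $z$. A doubly nested commutator of generators has norm $1$, while its expansion in four orderings has norm $1+4z$. Hence $z=0$.

It follows that each $c_i$ has norm $1$, and that

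$$
\langle c_0,c_1\rangle=\tfrac12-1=-\tfrac12,\qquad\langle c_0,c_2\rangle=\tfrac14-\tfrac12=-\tfrac14,\qquad\langle c_1,c_2\rangle=0-\tfrac14-\tfrac14+\tfrac12=0 .
$$

Therefore

$$
\|c_0+xc_1+yc_2\|^2=\tfrac{11}{16}+\big|x-\tfrac12\big|^2+\big|y-\tfrac14\big|^2 .
$$

Averaging over $M_+$ and $M_-$ includes each branch of $x$ and of $y$ once. This proves Eqs. (2)–(4).

The same amplitude covers $\ell$ layers of $B$. Put $W=\hat b_1\cdots\hat b_\ell$ and let $q_2\to0$. Then $\mathcal V\to-\bar q_1K$ whenever $k'\ne0$, so

$$
M\to\bar q_1K\,(W\hat a_2-\hat a_2W)\,a_1 .\tag{A10}
$$

Each of the two terms has the norm required by Eq. (1), and their relative overlap is $2^{-\ell}$. The ratio of the exact to the factorized real kernel thus tends to

$$
2-2^{1-\ell},\tag{A11}
$$

which equals $1$ only for $\ell=1$.

### 7. Why no definition of the density can work

*Isolating the real term.* Call a set of source momenta generic if no nontrivial combination of them with coefficients $0,1,2$ vanishes. Concentrate each spectrum in small discs around plus and minus its chosen momentum, and take $p$ near the sum of the chosen momenta.

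In a virtual term, some layer is contracted within the amplitude or within its conjugate, and it supplies no momentum. By genericity, no such term reaches $p$. Neither does any other choice of signs. This is true at every finite time, so the late-time behaviour of the virtual terms is irrelevant.

Equation (2) is therefore the complete coefficient of $G^A_1G^A_2G^B_1G^B_2$ in this window. By shrinking the discs we test $R$ pointwise. Since $R\not\equiv1$, Eq. (1) fails with the dipole density. By (A11) it also fails at every order $(2,\ell)$ with $\ell\ge2$.

*An arbitrary density in Eq. (1).* Assume only that $f$ depends on its own hadron and has an expansion in the spectra, starting at first order, with integrable coefficients. Let $\Sigma_{ij}(\mathbf r)$ be the Fourier transform of the part of $|p|^2n(p)$ that is multilinear in the first $i$ layers of $A$ and the first $j$ layers of $B$. Equation (1) makes $\Sigma_{ij}$ a product of a factor for $A$ and a factor for $B$. Hence

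$$
\Sigma_{2\ell}\,\Sigma_{11}=\Sigma_{21}\,\Sigma_{1\ell}.\tag{A12}
$$

The dipole density obeys the same identity, and by Sec. A 3 it gives the correct $\Sigma_{11}$, $\Sigma_{21}$ and $\Sigma_{1\ell}$. For compactly supported spectra, $\Sigma_{11}$ is analytic and nonzero almost everywhere. So any valid $f$ would give the same $\Sigma_{2\ell}$ as the dipole density, which we have shown to be wrong.

*Several densities.* By a TMD density we mean a correlator $\langle O(k)O'(k)^*\rangle$ per unit area. Here $O$ and $O'$ are any translation-covariant functionals of one hadron's field that have power series expansions. They may be nonlocal and may carry colour and tensor indices. This class includes every choice of gauge links. We take their kernels and the hard factors to be continuous at generic momenta.

In the window above, momentum conservation forces $k=Q$ in Eq. (5). That equation would then imply

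$$
R=\sum_{r,s=1}^J h_{rs}(Q,K)\,u_r(q_1,q_2)\,v_s(k_1,k_2)
$$

for some functions $h_{rs}$, $u_r$, $v_s$. At fixed $Q$ and $K$, every matrix formed by evaluating $R$ at a list of values of $q_1$ and a list of values of $k_1$ would have rank at most $J$.

But $\xi_{12}$ has a pole at $k_1=-q_1$, with generically nonzero residue, and $R\ge\frac12|\xi_{12}-\frac12|^2$. Choose $J+1$ values $q_1=q^{(n)}$ in general position, and the values $k_1=-q^{(n)}+\epsilon$. As $\epsilon\to0$ the diagonal entries diverge, while the others stay finite. The rank is therefore $J+1$ for small generic $\epsilon$. This contradiction completes the proof of (R2).

## Appendix B: Size of the violation at large transverse momentum

### 1. Assumptions

Divide the source modes into hard and soft at a scale $\Lambda_0$, with $m\ll\Lambda_0\ll|p|$. The logarithm in $n_{11}$ comes from the region in which both sources are hard and one is much harder than the other. At leading logarithm we therefore take one hard and one soft layer from each hadron. In this appendix $\alpha$ and $\beta$ denote the soft fields.

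We use two standard leading-power approximations.

1. A hard gluon forms in a time of order $1/|p|$. Its initial distribution depends only on the local values of $\alpha$ and $\beta$, because constant colour rotations drop out of the average over hard sources.
2. Its colour density matrix $w(\tau,x,p)$, summed over polarizations, then obeys the collisionless transport equation [15]

$$
(\partial_\tau+v\cdot D)\,w=-\tfrac12\{\mathsf F_i,\partial w/\partial p_i\},\qquad v=p/|p| .\tag{B1}
$$

Here $\mathsf F_i$ is the Lorentz force, and $v\cdot\mathsf F=-iv_i\hat F_{\tau i}$. Spin forces and the transverse force due to $A_\eta$ carry an extra factor $1/|p|$. At the order needed they act only on the homogeneous colour-singlet distribution, and they average to zero.

The initial singlet distribution has corrections of relative size $\langle\alpha^2\rangle/|p|^2$ and $\langle\beta^2\rangle/|p|^2$. These contribute to $n_{21}$ and $n_{12}$. A local term containing both soft fields is suppressed by $|p|^{-4}$. So the leading part of $n_{22}$ must come from (B1).

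### 2. Initial distribution

We need $w$ to first order in the soft fields, so we may treat $\alpha$ and $\beta$ separately. For $\beta=0$, the dilute–dense amplitude $M=-(\bar\partial\,{\rm Ad}U)\,\partial b$ is exact.

A soft layer standing to the left of the hard one in $U$ shifts the momentum supplied by $A$ by $\kappa_\alpha=-i\hat\alpha$, acting on the produced gluon. A layer standing to the right gives the same shift acting on $b$. Since $T^aT^bT^a=\frac N2T^b$, this is equivalent to $\frac12\kappa_\alpha$ acting on the produced gluon. The two orderings are equally likely, so the mean weight is $3/4$.

Writing $n_{11}=C|p|^{-2}\int_q|q|^2G^A(q)\,|p-q|^2G^B(p-q)$, we obtain

$$
\delta w=-\frac34\,\kappa_\alpha\cdot\frac{C}{|p|^2}\int_q|q|^2\,\nabla G^A(q)\;|p-q|^2G^B(p-q).
$$

For the hard modes $G\propto|q|^{-4}$. In the logarithmic region $|p-q|\ll|p|$, the gradient supplies a factor $-4v/|p|$. In the region $|q|\ll|p|$, expanding $|p-q|^{-2}$ to first order and averaging over angles supplies the same factor. Thus, at leading logarithm,

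$$
\delta w(0)=-\tfrac34\,(\kappa_\alpha+\kappa_\beta)\cdot\nabla n_{11}.\tag{B2}
$$

### 3. Momentum transfer from the produced field

Let $\Delta=\int_0^\infty d\tau\;v\cdot\mathsf F$ along the ray $x+v\tau$, with colour transported back to $\tau=0$. Solve (B1) to first order, insert the result in its trace, and integrate over time. Isotropy gives

$$
n_{22}=\Big(\tfrac12\langle\Delta^2\rangle+\tfrac34\big\langle\Delta\;v\cdot(\kappa_\alpha+\kappa_\beta)\big\rangle\Big)\nabla^2n_{11}.\tag{B3}
$$

The averages include a normalized colour trace and are taken at order $G^AG^B$.

To first order in $a$, the soft field is the free wave (A3). Let $\vartheta$ be the angle from $v$ to $P$. Then

$$
\int_0^\infty d\tau\,v_iF_{\tau i}=u\sin\vartheta\int_0^\infty d\tau\,|P|J_1(|P|\tau)\,e^{i|P|\tau\cos\vartheta}=u\sin\vartheta\Big(1+\frac{i\cos\vartheta}{|\sin\vartheta|}\Big).
$$

The factor multiplying $u$ has modulus one. The angular average of $(q\times k)^2/|q+k|^2$ is $\frac12\min(|q|^2,|k|^2)$. Therefore

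$$
D\equiv\langle\Delta^2\rangle=N^2\int_{q,k}\frac{(q\times k)^2}{|q+k|^2}\,G^A(q)G^B(k)=\frac{Q_{sA}^2Q_{sB}^2}{8}\int_0^\infty\frac{dt}{(t+m^2)^2}=\frac{Q_{sA}^2Q_{sB}^2}{8m^2}.\tag{B4}
$$

The integral converges at large momenta, so the cutoff $\Lambda_0$ can be dropped.

In the same colour frame, $v\cdot\alpha$ is $i(v\cdot q)Y$. The real part of its correlation with the momentum transfer is

$$\frac{(v\cdot q)(v\times P)(P\times q)}{|P|^2}\,|Y|^2 .$$

Averaging over $v$ gives $-\frac12(P\times q)^2|Y|^2/|P|^2$. So $\langle\Delta\,v\cdot\kappa_\alpha\rangle=-D/2$, and by symmetry the same holds for $\kappa_\beta$.

Equation (B3) becomes $n_{22}=-\frac14D\,\nabla^2n_{11}$. Since $\nabla^2n_{11}\simeq16\,n_{11}/|p|^2$, we obtain Eq. (6).

### 4. Comparison with the factorized formula

In coordinate space, the dipole density is proportional to the Laplacian of $\exp[-\frac14Q_s^2r^2\ln(1/mr)+\cdots]$. At order $Q_{sA}^4Q_{sB}^4$, the product of two densities behaves as $r^4\ln^4r$ at small $r$. Equation (1) then gives $n_{22}=O(|p|^{-8}\ln^3|p|)$, which is smaller than Eq. (6) by a power of $m^2/|p|^2$.

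## Appendix C: Testing the result

### 1. Normalization

For a single quark, the dilute limit of (A4) is $\alpha_sC_F/(\pi^2|k|^2)$, the usual gluon momentum density per $d^2k$. Section A 3 therefore confirms the prefactor $2\pi^2\alpha_s/C_F$ of Ref. [1]. If each density is instead normalized per $d|k|^2$, it is larger by $\pi$, and the prefactor becomes the commonly quoted $2\alpha_s/C_F$.

### 2. Constant colour rotations

These two checks do not use the time integrals.

A constant $a_1$ leaves $\alpha$ unchanged and only rotates the produced gluon. So $M$ must tend to $-\bar q_2K[a_1,\tilde V(K)a_2]$ as $q_1\to0$. Both branches of (A9) have this limit, and Eq. (4) gives $R\to1$.

A constant $a_2$ is equivalent, by a global gauge transformation, to $V\to e^{a_2}Ve^{-a_2}$. Applying this to (A3) reproduces (A10). Correspondingly, Eq. (4) gives $R\to3/2$ as $q_2\to0$, in agreement with (A11).

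### 3. Exchange of the hadrons

The derivation treats $A$ perturbatively and $B$ exactly, so the symmetry between them is a nontrivial test. Under $q_i\leftrightarrow k_i$, Eq. (3) gives $\xi_{ij}\to\bar\xi_{ji}$. Equation (4) is invariant under this exchange.
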